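\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Aa}{\mathfrak a}
\newcommand{\Ak}{\mathfrak k}
\newcommand{\At}{\mathfrak t}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathrm F}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\AC}{AC}
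\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\arraystretch}{1.3}

\title[Resonances on homogeneous vector bundles]{Resonances and residue
representations on homogeneous vector bundles in real rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A85; secondary: 22E46, 58J50}

\begin{document}

\begin{abstract}
We give a short proof of Roby's theorems on the resonances of the Laplacian of a
homogeneous vector bundle over a rank-one symmetric space, and on the residue
representations that come from the spherical principal series. The Langlands
parameters are read off from explicit differential operators. The wave front
sets are determined by whether the $K$-types fill a bounded set, a strip or a
sector. Several clauses of the original statements are corrected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
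\tableofcontents

\section*{Introduction}

As an operator on $L^2$, the resolvent of a Laplacian cannot be continued across
the continuous spectrum. On compactly supported data it often has a meromorphic
continuation, whose poles are called resonances. On a symmetric space $G/K$ the
residue at such a pole commutes with $G$. Its image is therefore a representation
of $G$, which one would like to identify.

For functions on spaces of rank one, the poles and the representations were found
by Miatello and Will \cite{MW} and by Hilgert and Pasquale \cite{HP}. Will
\cite{Wi} treated line bundles over complex hyperbolic spaces. Roby found the
resonances for the bundle $E_\tau$ attached to any irreducible representation
$\tau$ of $K$ \cite[Theorem 1]{R1}. Working group by group, he also described the
residue representations that come from the spherical principal series
\cite[Theorem 2]{R1}. His later method \cite{R2} covers other principal series,
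and rests on translation functors and on Collingwood's composition series
\cite{Co}. One of the representations that occur, the socle of the spherical
principal series, was also identified by Arends and Hilgert \cite{AH}.

Our aim is a short proof of both theorems of \cite{R1}. Some of their clauses are
false as printed, notably those on unitarity for $\Sp(n,1)$ and $\F_4$. We prove
corrected statements that determine all the same data, and list the changes in
Appendix \ref{app}.

Section \ref{s:not} fixes the notation, and Section \ref{s:sph} recalls the
spherical functions $\varphi_\tau^{\sigma,\lambda}$ and the Plancherel densities
$p_\sigma$. As in \cite{R1}, $R(z)$ is the part of $(\Delta-z)^{-1}$ carried by
the continuous spectrum. It is a sum over the $M$-types $\sigma$ of $\tau$, and
each summand, continued in its own variable, gives one family of resonances. Put
\[
\Lambda_\sigma(s)=\mu_\sigma+\rho_M+s\alpha,\qquad
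c_\sigma=|\rho+\rho_M|^2-|\mu_\sigma+\rho_M|^2,
\]
and let $S_\sigma$ be the set of $s>0$ such that $-is$ is a pole of $p_\sigma$.
The first theorem is proved in Section \ref{s:res}.

\begin{Thm}\label{T1}
Let $G$ be a connected semisimple Lie group of real rank one with finite center,
and let $\tau\in\hat K$. Then
\[
R(z)=\sum_{\sigma\in\hat M(\tau)}d_\sigma R_\sigma(\zeta_\sigma),
\qquad z=c_\sigma+\zeta_\sigma^2,\quad \Im\zeta_\sigma>0,
\]
and each $R_\sigma:C_c^\infty(G,\tau)\to C^\infty(G,\tau)$ continues
meromorphically to $\C$. For $f\in C_c^\infty(G,\tau)$ let
$F(\lambda)=\frac12(\varphi_\tau^{\sigma,\lambda}+\varphi_\tau^{\sigma,-\lambda})*f$.
If $T>0$, $T\notin S_\sigma$ and $\Im\zeta>-T|\alpha|$, then
\begin{multline}\label{cont}
R_\sigma(\zeta)f=\frac1{|\alpha|}\int_{\R-iT}
\frac{F(\lambda)}{\lambda|\alpha|-\zeta}\,\frac{p_\sigma(\lambda)}{\lambda}\,d\lambda\\
+\frac{2\pi i}{|\alpha|}\sum_{s\in S_\sigma,\ s<T}\frac{F(-is)}{\zeta+is|\alpha|}
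\Res_{\lambda=-is}\frac{p_\sigma(\lambda)}{\lambda}
+\frac{\pi i}{|\alpha|}\,\frac{p_\sigma(0)F(0)}{\zeta}.
\end{multline}
The nonzero poles of $R_\sigma$ are exactly the points $-is|\alpha|$ with
$s\in S_\sigma$, and they are simple. So the resonances of the family $\sigma$ are
\[
z=c_\sigma-s^2|\alpha|^2,\qquad s\in S_\sigma .
\]
If $m_\alpha$ is even, $S_\sigma$ is empty. If $m_\alpha$ is odd, then
$F(\lambda)=\varphi_\tau^{\sigma,\lambda}*f$ and, with $B_\sigma$ as in \eqref{B},
\[
S_\sigma=\{s>0 \mid s\in\pm B_\sigma+\Z,\ \Lambda_\sigma(s)\text{ is regular}\}.
\]
In particular $S_\triv=\rho_\alpha+\N$ in this case.
\end{Thm}

From Section \ref{s:rep} on, $G$ is one of the groups below, with $n\ge2$. For
$\F_4=\F_{4(-20)}$ we set $n=2$. The $K$-types that contain the trivial
representation of $M$ are the $V_{a,b}$ of highest weight $a\xi_1+b\xi_2$, with
$(a,b)\in\N^2$ in the indicated range.
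\[
\begin{array}{|c|c|c|c|c|c|}
\hline
G&m_\alpha&\rho_\alpha&\xi_1&\xi_2&\text{range}\\ \hline
\Spin(2n,1)&2n-1&n-\frac12&\epsilon_1&0&b=0\\
\SU(n,1)&1&\frac n2&\epsilon_1-\epsilon_{n+1}&\epsilon_{n+1}-\epsilon_n&\text{all}\\
\Sp(n,1)&3&n+\frac12&\epsilon_1+\epsilon_{n+1}&\epsilon_2-\epsilon_{n+1}&a\ge b\\
\F_4&7&\frac{11}2&\frac12(1,1,1,1)&\frac12(1,-1,-1,-1)&a\ge b\\ \hline
\end{array}
\]
Fix $k\in\N$ and put $s_k=\rho_\alpha+k$ and $h=k+\frac12(m_\alpha+1)$. The
residue representation at $s_k$ is
\[
\E_k=\{\varphi_\tau^{\triv,-is_k}*f\mid f\in C_c^\infty(G,\tau)\},
\]
with $G$ acting by left translations. Divide the range of $(a,b)$ into the regions
\[
Q_0:\ a\le k,\ b<h;\qquad Q_1:\ a>k,\ b<h;\qquad
Q_1':\ a\le k,\ b\ge h;\qquad Q_2:\ a>k,\ b\ge h.
\]
The region $Q_1'$ is nonempty only for $\SU(n,1)$, and $Q_2$ is empty only for
$\Spin(2n,1)$.

\begin{Thm}\label{T2}
Each nonempty region $Q_0,Q_1,Q_1',Q_2$ is the set of $K$-types of an irreducible
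subquotient $W_0,W_1,W_1',W_2$ of the principal series $I(\triv,s_k\alpha)$.
\begin{enumerate}
\item If $\tau=V_{a,b}$, then $\E_k$ is irreducible. It is equivalent to the
subquotient whose region contains $(a,b)$.

\item $W_0$ is finite-dimensional, and it is unitarizable if and only if $k=0$.
$W_2$ is always unitarizable. $W_1$ and $W_1'$ are unitarizable if and only if
$G=\Spin(2n,1)$, or $G=\SU(n,1)$ and $k=0$.

\item $W_0$ is the Langlands quotient $J(\triv,s_k\alpha)$. If $n=2$, then $W_2$
is the discrete series representation with Blattner parameter $h(\xi_1+\xi_2)$.
The remaining modules are the following Langlands quotients $J(\delta,\nu)$.
\[
\begin{array}{|c|c|c|c|}
\hline
G&\text{module}&\text{highest weight of }\delta&\nu\\ \hline
\Spin(2n,1)&W_1&(k+1)e_2&(n-\frac32)\alpha\\ \hline
\SU(n,1)&W_1&(k+1)\big(e_2-\frac12(e_1+e_{n+1})\big)&\frac12(n+k-1)\alpha\\
&W_1'&(k+1)\big(\frac12(e_1+e_{n+1})-e_n\big)&\frac12(n+k-1)\alpha\\
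&W_2,\ n\ge3&(k+1)(e_2-e_n)&(\frac n2-1)\alpha\\ \hline
\Sp(n,1)&W_1&(k+1)\big(\frac12(e_1-e_2)+e_3\big)&(n+\frac k2)\alpha\\
&W_2,\ n\ge3&(k+2)(e_3+e_4)&(n-\frac32)\alpha\\ \hline
\F_4&W_1&\frac12(k+1)(e_2+e_3+e_4)&(5+\frac k2)\alpha\\ \hline
\end{array}
\]

\item The minimal $K$-types of $W_0$ and $W_2$ are $V_{0,0}$ and $V_{h,h}$. Those
of $W_1$ are the $V_{k+1,b}$ in $Q_1$ with $b$ nearest to $0$, $\frac{k+2-n}2$,
$\frac{k+5-2n}2$, $\frac{k+3}2$ for the four groups respectively. For $W_1'$,
exchange the two indices.

\item $\WF(W_0)=\{0\}$, and $\WF(W_2)$ is the closure of the orbit containing
$\g_{\alpha/2}\setminus\{0\}$. If $G\ne\SU(n,1)$, then $\WF(W_1)$ is the closure
of the orbit containing $\g_\alpha\setminus\{0\}$. If $G=\SU(n,1)$, then
$\WF(W_1)$ and $\WF(W_1')$ are the closures of the orbits of $n_1$ and $-n_1$,
where
$n_1=i\left(\begin{smallmatrix}1&0&-1\\0&0_{n-1}&0\\1&0&-1\end{smallmatrix}\right)$
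spans $\g_\alpha$.
\end{enumerate}
\end{Thm}

Parts (1) to (4) are proved in Section \ref{s:rep}. Section \ref{s:wf} proves
part (5), together with the following consequence, also due to Roby.

\begin{Cor}
The map $\WF$ is a bijection from the irreducible subquotients of
$I(\triv,s_k\alpha)$ onto the closures of the nilpotent orbits of $\g$.
\end{Cor}

We keep the contour shift of \cite{HP,R1} and Roby's factorization of the residue
through a Poisson transform. The proof becomes shorter in three places.
\begin{itemize}
\item Integration by parts replaces the Paley--Wiener estimate. Harish-Chandra's
product formula replaces the four lists of Plancherel densities.
\item Two kinds of differential operators give the Langlands parameters. We need
no branching laws from $K$ to $M$, no minimal $K$-types of non-spherical principal
series, and no tables of composition series.
\item The projection of a wave front set to $\Ak$ is used in \cite{R1} only to
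separate two orbits of $\SU(n,1)$. We show that it decides every case. This removes
the Gelfand--Kirillov dimensions, the sums of dimensions of $K$-types and the
tables of nilpotent orbits.
\end{itemize}
Besides textbook theory we use four published results, each stated where it is
needed: the Plancherel formula, the spherical harmonics on $K/M$, a
characterization of the discrete series, and the projection formula for wave front
sets. No result of \cite{R1,R2,AH} is used.

\section{Notations}\label{s:not}

\underline{Roots}: Let $G=KAN$ with $\dim A=1$, let $\g=\Ak\oplus\p$ be the Cartan
decomposition, with involution $\theta$, and let $M=Z_K(A)$. We write
$\ip\cdot\cdot$ for the Killing form and its dual. The positive restricted roots
are $\alpha$ and possibly $\alpha/2$, with multiplicities $m_\alpha$ and
$m_{\alpha/2}$. Their half sum is $\rho=\rho_\alpha\alpha$, where
$\rho_\alpha=\frac12m_\alpha+\frac14m_{\alpha/2}$. Let $H_\alpha\in\Aa$ be dual to
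$\alpha$.

Let $\At$ be a Cartan subalgebra of $\m$, let $\h=\At\oplus\Aa$, and extend
$\alpha$ by zero on $\At$. Choose positive roots $\Pi_+$ of $(\g_\C,\h_\C)$
compatible with $\n$. Then $\alpha$ is dominant, and the half sum of $\Pi_+$ is
$\rho+\rho_M$. A representation $\sigma\in\hat M$ has highest weight $\mu_\sigma$
and dimension $d_\sigma$. The set of those contained in $\tau$ is $\hat M(\tau)$.

Suppose that $m_\alpha$ is odd. Then $\alpha\in\Pi_+$, and it defines a
$\theta$-stable copy of $\mathfrak{sl}(2,\R)$ commuting with $\At$. The element
$w=\exp\frac\pi2\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $K$
acts by $-1$ on $\Aa$ and trivially on $\At$. The group $M$ is generated by its
identity component and the center of $G$. Hence $w\sigma\simeq\sigma$, and $w^2$,
which centralizes $\m$, is central in $M$. Define $B_\sigma\in\R$, modulo $\Z$, by
\begin{equation}\label{B}
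\sigma(w^2)=e^{2\pi i(B_\sigma-\rho_\alpha)}\,\mathrm{Id}.
\end{equation}

\underline{Coordinates}: For the groups of Theorem \ref{T2}, the $\epsilon_j$ are
the standard coordinates on a Cartan subalgebra of $\Ak$. The $e_j$ are the
standard coordinates on $\h$, of type $B_n$, $A_n$, $C_{n+1}$ or $F_4$. The simple
roots that do not vanish on $\Aa$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
&\Spin(2n,1)&\SU(n,1)&\Sp(n,1)&\F_4\\ \hline
\alpha&e_1&e_1-e_{n+1}&e_1+e_2&e_1\\
\beta&e_1-e_2&e_1-e_2\ \text{ and }\ e_n-e_{n+1}&e_2-e_3&\frac12(e_1-e_2-e_3-e_4)\\ \hline
\end{array}
\]
In each case $\ip\alpha{\beta^\vee}=1$ and $M$ is connected. The restriction
$\beta|_\Aa$ is $\alpha$ for $\Spin(2n,1)$ and $\alpha/2$ otherwise. For
$\SU(n,1)$, $\At$ consists of the diagonal matrices in $\g$ with equal first and
last entries, and $e_j=\epsilon_j$ on $\At$.

\underline{Principal series}: For $\sigma\in\hat M$ and $\nu\in\Aa_\C^*$, the
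representation $I(\sigma,\nu)$ acts by left translations on the right
$N$-invariant functions with
\[
f(gme^H)=e^{-(\nu+\rho)(H)}\sigma(m)^{-1}f(g)\qquad(m\in M,\ H\in\Aa).
\]
The infinitesimal character of $I(\sigma,s\alpha)$ is $\Lambda_\sigma(s)$, so the
Casimir element $\Omega$ acts on it by $s^2|\alpha|^2-c_\sigma$. Irreducibility and
equivalence always refer to the $K$-finite vectors.

For odd $m_\alpha$ we use the following standard facts \cite{Kn}. The
representations $I(\sigma,\nu)$ and $I(\sigma,-\nu)$ have the same character,
because $w\sigma\simeq\sigma$. If $\nu>0$, the first has a unique irreducible
quotient $J(\sigma,\nu)$, which is also the unique irreducible submodule of the
second. This module determines $(\sigma,\nu)$.

\underline{The Laplace operator}: The smooth sections of $E_\tau$ form the space
$C^\infty(G,\tau)$ of smooth functions with $f(g\kappa)=\tau(\kappa)^{-1}f(g)$ for
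$\kappa\in K$. The Laplacian is $\Delta=-\Omega$.

\section{Spherical functions and the Plancherel formula}\label{s:sph}

Let $\pi=I(\sigma,i\lambda\alpha)$ with $\lambda\in\C$, realized on functions on
$K$. Choose isometric $K$-embeddings $\iota_l$ of $\tau$ whose images decompose the
$\tau$-isotypic subspace orthogonally. Set
\[
\varphi_\tau^{\sigma,\lambda}(g)=\sum_l\iota_l^*\pi(g)\iota_l,\qquad
(\varphi*f)(g)=\int_G\varphi(g^{-1}g')f(g')\,dg'.
\]
The function $\varphi_\tau^{\sigma,\lambda}$ is determined by its trace, hence by
the character of $\pi$. It is therefore even in $\lambda$ when $m_\alpha$ is odd.

The Plancherel theorem for $E_\tau$ \cite{Ca} gives the spectral decomposition of
$\Delta$. Apart from finitely many eigenspaces, which come from the discrete
series, it reads
\begin{equation}\label{inv}
f_{\rm cont}=\sum_{\sigma\in\hat M(\tau)}d_\sigma\int_\R
(\varphi_\tau^{\sigma,\lambda}*f)\,p_\sigma(\lambda)\,d\lambda,
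\qquad f\in C_c^\infty(G,\tau).
\end{equation}
Positive constants have been absorbed in $p_\sigma$. This density is even and has
no real pole. Harish-Chandra's formula for it (\cite{HC}; see also \cite{Mi} for
linear groups) is
\begin{equation}\label{dens}
p_\sigma(\lambda)=C_\sigma\,q_\sigma(\lambda)
\prod_{\varepsilon\in\Pi_+}\ip{\Lambda_\sigma(i\lambda)}{\varepsilon},
\qquad C_\sigma\ne0.
\end{equation}
Here $q_\sigma=1$ if $m_\alpha$ is even, and
$q_\sigma(\lambda)=\coth\pi(\lambda+iB_\sigma)+\coth\pi(\lambda-iB_\sigma)$ if
$m_\alpha$ is odd.

\begin{Lemma}\label{L:sph}
\textup{(a)} For $f\in C_c^\infty(G,\tau)$, the map
$\lambda\mapsto\varphi_\tau^{\sigma,\lambda}*f\in C^\infty(G,\tau)$ is entire and
decreases rapidly on every horizontal strip.

\textup{(b)} For each $\lambda$, the map
$f\mapsto(\varphi_\tau^{\sigma,\lambda}*f)(e)$ is onto the space of $\tau$.
\end{Lemma}

\begin{proof}
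(a) The operator $\pi(g)$ is entire in $\lambda$. It is a unitary operator followed
by multiplication by $e^{\Im\lambda\,\alpha(H(g^{-1}\kappa))}$, where $H$ is the
Iwasawa projection to $\Aa$. So $(\varphi_\tau^{\sigma,\lambda}*f)(g)$ is bounded
on each strip, locally uniformly in $g$. The same holds for its derivatives, since
convolution commutes with left translations. Integration by parts gives
\[
(\lambda|\alpha|)^{2j}\,\varphi_\tau^{\sigma,\lambda}*f
=\varphi_\tau^{\sigma,\lambda}*(\Delta-c_\sigma)^jf,
\]
and the right side is bounded in the same way for every $j$.

(b) If $v$ is orthogonal to the image, then the section
$g\mapsto\varphi_\tau^{\sigma,\lambda}(g)^*v$ is orthogonal to
$C_c^\infty(G,\tau)$ and so vanishes. Its value at $e$ is a positive multiple of
$v$.
\end{proof}

\section{Determination of the resonances}\label{s:res}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{inv} and the evenness of $p_\sigma$, the decomposition of $R(z)$ holds
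with
\[
R_\sigma(\zeta)f=\int_\R\frac{F(\lambda)\,p_\sigma(\lambda)}{\lambda^2|\alpha|^2-\zeta^2}\,d\lambda
=\frac1{|\alpha|}\,\mathrm{p.v.}\!\int_\R
\frac{F(\lambda)}{\lambda|\alpha|-\zeta}\,\frac{p_\sigma(\lambda)}{\lambda}\,d\lambda .
\]
The two expressions agree because the first integrates the even part of the
second. By \eqref{dens}, $p_\sigma$ grows polynomially at the ends of a horizontal
strip. So Lemma \ref{L:sph}(a) lets us move the contour to $\R-iT$. We pick up the
residues at the points $-is$ and half of the residue at $0$, which gives
\eqref{cont}. The new integral is holomorphic for $\Im\zeta>-T|\alpha|$, and $T$ is
arbitrarily large.

If $m_\alpha$ is even, $p_\sigma$ is a polynomial. Let $m_\alpha$ be odd. Then
$F(-is)=\varphi_\tau^{\sigma,-is}*f$ is nonzero for some $f$ by Lemma
\ref{L:sph}(b), so each $s\in S_\sigma$ gives a true pole of $R_\sigma$. The poles
of $q_\sigma$ are simple and lie at $-is$ for $s\in\pm B_\sigma+\Z$. The product in
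\eqref{dens} cancels such a pole exactly when $\Lambda_\sigma(s)$ is singular.

Finally, $\pm B_\triv+\Z=\rho_\alpha+\Z$, and
$\Lambda_\triv(\rho_\alpha+k)=\rho+\rho_M+k\alpha$ is integral for $k\in\Z$. For
$k\ge0$ it is regular, since $\alpha$ is dominant. For $-\rho_\alpha<k<0$ it is
singular, since no regular integral weight is shorter than $\rho+\rho_M$.
\end{proof}

\section{The residue representations}\label{s:rep}

\subsection{Composition series and unitarity}

Write $\pi_s=I(\triv,s\alpha)$. It acts on functions on $K/M$, which is the unit
sphere $\Sph$ of $\p$. This sphere is fibred by the $K$-translates of the unit
sphere of $\Aa+(1-\theta)\g_\alpha$. This is the Hopf fibration, with a single
fibre in the real case. For $X\in\p$, let
$\omega_X(\kappa)=\ip X{\Ad(\kappa)H_\alpha}$, a linear function on $\Sph$. We use
two facts about spherical harmonics, from \cite[\S\S3--4]{JW} and \cite{J}.
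\begin{enumerate}
\item[(H1)] $L^2(\Sph)$ is the sum of the $V_{a,b}$, each occurring once. The
elements of $V_{a,b}$ are spherical harmonics of degree $a+b$, and their
restrictions to the fibres are spherical harmonics of degree $|a-b|$.
\item[(H2)] For index pairs $x$ and $y$, let $P_y$ be the projection onto $V_y$.
Then $P_y(\omega_XV_x)\ne0$ for some $X$ if and only if $y-x$ is $\pm(1,0)$ or
$\pm(0,1)$.
\end{enumerate}
Let $L$ be one quarter of the sum of the positive Laplacians of $\Sph$ and of the
fibres. These spheres have dimensions $m_{\alpha/2}+m_\alpha$ and $m_\alpha$. By
(H1), $L$ acts on $V_{a,b}$ by
\[
\ell_{a,b}=\tfrac14\big(2a^2+2b^2+(m_{\alpha/2}+2m_\alpha-2)a+m_{\alpha/2}b\big).
\]
Consequently
\begin{equation}\label{diff}
\ell_{a+1,b}-\ell_{a,b}=s_k+(a-k),\qquad
\ell_{a,b+1}-\ell_{a,b}=s_k+(b+1-h),
\end{equation}
and both differences are positive. The next lemma is the spectrum generating
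identity of Branson, \'Olafsson and {\O}rsted \cite{BOO}. From it we recover the
composition series and unitarity results of \cite{JW,J,HT} for all four groups at
once.

\begin{Lemma}\label{L:gen}
For $X\in\p$ we have $\pi_s(X)=s\,\omega_X+[L,\omega_X]$. Hence
\begin{equation}\label{step}
P_y\pi_s(X)v=(s+\ell_y-\ell_x)\,P_y(\omega_Xv)\qquad(v\in V_x).
\end{equation}
\end{Lemma}

\begin{proof}
Choose a basis $Y_j\in\g_{\gamma_j}$ of $\n$ such that the $X_j=Y_j-\theta Y_j$ are
orthonormal. Let $Z_j=Y_j+\theta Y_j$ act on functions on $K$ from the right. Since
$[H_\alpha,Z_j]=\ip\alpha{\gamma_j}X_j$, the group $\exp tZ_j$ rotates the plane of
$H_\alpha$ and $X_j$ with angular speed $|\gamma_j|$. So the Laplacian of $\Sph$ is
$-\sum|\gamma_j|^{-2}Z_j^2$, and that of the fibres consists of the terms with
$\gamma_j=\alpha$. Thus $L=-\sum Z_j^2/(2\ip\alpha{\gamma_j})$.

Write $\Ad(\kappa^{-1})X=H+\sum\psi_j(\kappa)X_j$ with $H\in\Aa$. Then
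$\alpha(H)=\omega_X(\kappa)$ and $Z_j\omega_X=-\ip\alpha{\gamma_j}\psi_j$. Also
$X_j\equiv-Z_j$ modulo $\n$, and $L\omega_X=\rho_\alpha\omega_X$. Therefore
\[
\pi_s(X)f=(s+\rho_\alpha)\omega_Xf+\sum_j\psi_jZ_jf=s\,\omega_Xf+[L,\omega_X]f.
\qedhere
\]
\end{proof}

Draw an arrow from $x$ to $y$ when \eqref{step} is not identically zero. Let
$s=s_k$. By (H2) and \eqref{diff}, neighbouring points are joined in both
directions, except that no arrow leads from $a=k+1$ to $a=k$, or from $b=h$ to
$b=h-1$. Submodules correspond to sets of points closed under the arrows. Each
region is connected, so the nonempty regions are the sets of $K$-types of the
irreducible subquotients. The module $W_0$ is a finite-dimensional quotient, and
hence equals $J(\triv,s_k\alpha)$. For $s=-s_k$ the subquotients are the same and
all arrows are reversed.

\begin{proof}[Proof of Theorem \ref{T2}(2)]
A $K$-invariant inner product on a subquotient is $t_x$ times the $L^2$ product on
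each $V_x$, with $t_x>0$. By \eqref{step}, it is $\g$-invariant if and only if
\[
\frac{t_y}{t_x}=\frac{\ell_y-\ell_x-s_k}{\ell_y-\ell_x+s_k}
\]
whenever $x=(a,b)$ and $y=(a+1,b)$ or $(a,b+1)$ both lie in the region. The right
side depends only on $a$ in the first case and only on $b$ in the second. So a
positive solution exists exactly when all the numerators are positive. By
\eqref{diff}, these numerators are $a-k$ and $b+1-h$.

In $Q_2$ they are all positive. In $Q_0$ they are all negative, so $Q_0$ must be a
point, which means $k=0$. In $Q_1$ those of the first kind are positive and those
of the second kind are negative. So $Q_1$ must lie on the line $b=0$, which means
$G=\Spin(2n,1)$ or $h=1$. The region $Q_1'$ is symmetric to $Q_1$.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Let $\pi=\pi_{s_k}$, realize $\tau$ on $V=V_{a,b}$, and let $P$ be the projection
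onto $V$. Then $\varphi_\tau^{\triv,-is_k}*f=\mathcal P\mathcal Tf$, where
\[
\mathcal Tf=\int_G\pi(g)f(g)\,dg,\qquad(\mathcal Pv)(g)=P\pi(g^{-1})v.
\]
Both maps commute with $G$ and with the isotypic projections of $K$. So the
$K$-finite part of $\E_k$ is $\mathcal P\mathcal V$, where the submodule
$\mathcal V$ is the $K$-finite part of the image of $\mathcal T$. By Lemma
\ref{L:sph}(b), $P\mathcal T$ is onto $V$, so $\mathcal V$ contains $V$. It also
lies in the closed $G$-span of $V$. Hence $\mathcal V$ is the submodule generated
by $V$.

A proper submodule of $\mathcal V$ does not contain $V$, so $P$ kills it by
multiplicity one. Its closure is $G$-invariant, so $\mathcal P$ kills it too. On
the other hand $(\mathcal Pv)(e)=v$ for $v\in V$. Thus $\mathcal P\mathcal V$ is an
irreducible subquotient of $\pi$ containing $\tau$.
\end{proof}

\subsection{Langlands parameters}

We map $\pi_{-s_k}$ into other principal series by differential operators. The
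construction of such operators from singular vectors is classical \cite{Ko}. The
operator used for $W_1$ is the first one in the Bernstein--Gelfand--Gelfand--Lepowsky
resolution \cite{Le}.

Let $U(\g_\C)$ act on $C^\infty(G)$ by left-invariant operators. A smooth vector
$f$ of $\pi_{-s_k}$ is then killed by $\m+\n$ and has $\h$-weight $k\alpha$. Call a
nonzero $u\in U(\theta\n_\C)$ of weight $-\eta\ne0$ \emph{singular} if all simple
root vectors kill $uf$ for every such $f$.

\begin{Lemma}\label{L:D}
Let $u$ be singular and suppose that $\nu=s_k\alpha-\eta|_\Aa$ is positive. Let
$\delta$ be the dual of the $M$-type with highest weight $-\eta|_\At$. Then
$J(\delta,\nu)$ is one of $W_1,W_1',W_2$. If $u$ has order at most $k+1$, it is
$W_1$ or $W_1'$.
\end{Lemma}

\begin{proof}
The restriction of $f$ to $\theta N$ is arbitrary near $e$. So no nonzero
$v\in U(\theta\n_\C)$ has $(vf)(e)=0$ for all $f$. If $E$ is a positive root vector
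of $\m_\C$, then $[E,u]f=0$ for all $f$, and hence $[E,u]=0$. Thus $\Ad(M)u$ spans
an irreducible $M$-module $\mathcal U$, whose dual is $\delta$. Define
$Df:G\to\mathcal U^*$ by
\[
Df(g)(v)=(vf)(g)\qquad(v\in\mathcal U).
\]
Since $M$ normalizes $\n$, each $vf$ is killed by $\n$. It has $\Aa$-weight
$k\alpha-\eta|_\Aa=\nu-\rho$, and $(vf)(gm)=((\Ad(m)v)f)(g)$ for $m\in M$. So $D$
is a nonzero intertwining operator from $\pi_{-s_k}$ to $I(\delta,-\nu)$. Its image
contains the unique irreducible submodule $J(\delta,\nu)$, which is therefore a
subquotient of $\pi_{-s_k}$. As $\nu\ne s_k\alpha$, it is not $W_0$. It follows
that $D$ kills the submodule $W_0$.

Suppose that $u$ has order at most $k+1$. Then $Df(e)$ depends only on the
$(k+1)$-jet of $f|_\Sph$ at the base point, and every such jet belongs to a
polynomial of degree at most $k+1$. By (H1), $D$ is nonzero on some $V_{a,b}$ with
$a+b\le k+1$. The only such points outside $Q_0$ are $(k+1,0)\in Q_1$ and, for
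$\SU(n,1)$, $(0,k+1)\in Q_1'$. Now $W_1$ and $W_1'$ are submodules of
$\pi_{-s_k}/W_0$. So $D$ embeds one of them in $I(\delta,-\nu)$, and that one is
$J(\delta,\nu)$.
\end{proof}

\begin{proof}[Langlands parameters of $W_1$ and $W_1'$]
Let $\beta$ be a simple root that does not vanish on $\Aa$, with root vectors
$E_{\pm\beta}$. Then $u=E_{-\beta}^{k+1}$ is singular. Indeed, $E_\beta$ kills $uf$
by the $\mathfrak{sl}_2$ relations, since $\ip{k\alpha}{\beta^\vee}=k$, and the
other simple root vectors commute with $u$. Lemma \ref{L:D} applies with
$\eta=(k+1)\beta$. If $G\ne\SU(n,1)$, all $M$-types are self-dual, and we obtain the
rows for $W_1$ in Theorem \ref{T2}(3).

For $\SU(n,1)$, the two choices of $\beta$ give the two $M$-types listed for $W_1$
and $W_1'$, which are dual to each other. To match them, take $Z\in\At_\C$ with
$(\epsilon_j-\epsilon_{n+1})(Z)=1$ for $2\le j\le n$. It acts by $k+1$ on the first
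$M$-type and by $-k-1$ on the second. The weights of $V_{k+1,0}$ are sums of weights
$\epsilon_j-\epsilon_{n+1}$, so $Z$ has nonnegative eigenvalues there. It has
nonpositive eigenvalues on the dual $V_{0,k+1}$. By Frobenius reciprocity $\delta$
occurs in every $K$-type of $J(\delta,\nu)$, and this forces the stated matching.
\end{proof}

\begin{proof}[Langlands parameters of $W_2$ for $n\ge3$]
For $\SU(n,1)$, the copies of $\mathfrak{sl}_2$ attached to $\beta=e_1-e_2$ and
$\beta'=e_n-e_{n+1}$ commute. So $E_{-\beta}^{k+1}E_{-\beta'}^{k+1}$ is singular,
with $\eta=h(\alpha-e_2+e_n)$.

For $\Sp(n,1)$ we use a form of Cayley's identity for the determinant. Consider
$\mathfrak{gl}(4,\C)\subset\g_\C$, with matrix units $E_{ij}$ of weight $e_i-e_j$,
and put $v=E_{31}E_{42}-E_{32}E_{41}$. It commutes with $E_{21}$, $E_{43}$, $E_{41}$
and all simple root vectors except $E_{23}$. Moreover
\[
[E_{23},v]=E_{42}E_{21}-E_{31}E_{43}-E_{41}(E_{22}-E_{33}+1).
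\]
The elements $E_{21}$ and $E_{43}$ of $\m_\C$ kill $v^jf$, and $E_{22}-E_{33}$ acts
on it by $k-2j$. Since $h=k+2$,
\[
E_{23}v^hf=-\sum_{j=0}^{k+1}(k+1-2j)\,E_{41}v^{h-1}f=0.
\]
So $v^h$ is singular, with $\eta=h(\alpha-e_3-e_4)$.

In both cases $\delta$ is self-dual. The parameter $\nu=(s_k-h)\alpha$ is positive
and differs from the parameter $(s_k-\frac{k+1}2)\alpha$ of $W_1$ and $W_1'$. Lemma
\ref{L:D} therefore gives $J(\delta,\nu)=W_2$.
\end{proof}

\subsection{Discrete series and minimal $K$-types}

We use the following case of \cite[Theorem 5.3 and Proposition 6.1]{VZ}. Let $\Psi$
be a positive system, for a compact Cartan subalgebra, that contains the positive
compact roots. Let $2\rho_\p$ be the sum of its noncompact roots, and let $\mu$ be
a $\Psi$-dominant integral weight. Suppose that an irreducible unitarizable module
has infinitesimal character $\mu+\rho_\Psi$ and contains the $K$-type
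$\mu+2\rho_\p$. Suppose also that its other $K$-types are obtained from this one by
adding noncompact roots of $\Psi$. Then it is the discrete series representation
with Blattner parameter $\mu+2\rho_\p$.

\begin{proof}[Identification of $W_2$ for $n=2$]
The weight $\xi=\xi_1+\xi_2$ is a $K$-dominant root of the same length as $\alpha$,
and no noncompact root is orthogonal to it. Let $\Psi$ be the positive system that
contains the positive compact roots and makes $\xi$ dominant. For $\SU(2,1)$,
$\Sp(2,1)$ and $\F_4$, its noncompact roots are respectively
\[
\epsilon_1-\epsilon_3,\ \epsilon_3-\epsilon_2;\qquad
\epsilon_1\pm\epsilon_3,\ \epsilon_2\pm\epsilon_3;\qquad
\tfrac12(1,\pm1,\pm1,\pm1).
\]
They include $\xi_1$ and $\xi_2$, and their sum is $(h-k)\xi$. There is only one
dominant root of each length, so the infinitesimal character $k\alpha+\rho+\rho_M$
of $W_2$ is conjugate to $k\xi+\rho_\Psi$. The module $W_2$ is unitarizable, and
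its $K$-types are $h\xi+(a-h)\xi_1+(b-h)\xi_2$ with $(a,b)\in Q_2$, where
$a,b\ge h$. The criterion applies with $\mu=k\xi$. This completes the proof of
Theorem \ref{T2}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(4)]
We must minimize $|a\xi_1+b\xi_2+2\rho_K|^2$ on each region, where $2\rho_K$ is the
sum of the positive compact roots. For $\Spin(2n,1)$ this increases with $a$. For
the other groups it equals, up to a positive factor and an additive constant,
\[
a^2-ab+b^2+r_1a+r_2b,\qquad (r_1,r_2)=(n-1,n-1),\ (2n+2,2n-4),\ (16,-2).
\]
Where $a\ge b$, this increases strictly under the steps $(1,0)$ and $(1,1)$. For
$\SU(n,1)$ it is symmetric in $a$ and $b$. So the minima on $Q_0$ and $Q_2$ are at
$(0,0)$ and $(h,h)$. The minimum on $Q_1$ lies on the line $a=k+1$, where the
function is a parabola in $b$ with vertex at $\frac12(k+1-r_2)$.
\end{proof}

\section{Wave front sets}\label{s:wf}

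Identify $\g^*$ with $\g$ by the Killing form, and let $\pr:\g\to\Ak$ be the
projection. For $\mu$ in the real span of the weights of $K$, define $\mu^\sharp$
in the Cartan subalgebra of $\Ak$ by $\ip{\mu^\sharp}{H}=i\mu(H)$. This choice of
sign is the one made in \cite{R1}. For a cone $C\subset\g$ put
\[
\Gamma(C)=\{\mu\text{ dominant}\mid\mu^\sharp\in\pr(C)\}.
\]
The wave front set $\WF(W)$ of an irreducible module $W$ is that of its character
at $e$. It is a closed union of nilpotent orbits, and
\begin{equation}\label{proj}
\Gamma(\WF(W))=\AC(W),
\end{equation}
where $\AC(W)$ is the asymptotic cone of the highest weights of the $K$-types of
$W$. See \cite[Propositions 2.3--2.5]{Ho} and \cite{KV}, and, for modules that need
not be unitary, \cite[\S3]{BV} with \cite{Ro}.

\begin{Lemma}\label{L:orb}
Let $\mathcal N$ be the nilpotent cone of $\g$.
\begin{enumerate}
\item[(a)] Every nonzero nilpotent orbit meets $\g_\alpha$ or $\g_{\alpha/2}$. For
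$\gamma=\alpha$ or $\alpha/2$, each connected component of
$\g_\gamma\setminus\{0\}$ lies in one orbit.
\item[(b)] If $m_{\alpha/2}>0$, the orbit $\mathcal O$ containing
$\g_{\alpha/2}\setminus\{0\}$ is dense in $\mathcal N$.
\item[(c)] If $0\ne Y\in\g_\alpha$, the closure of the orbit of $Y$ is
$\R_{\ge0}\Ad(K)Y$, and its image under $\Gamma$ is a half-line.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Complete a nonzero nilpotent element to an $\mathfrak{sl}_2$-triple, and
conjugate the neutral element into the positive half of $\Aa$. The nilpotent element
then lies in $\g_\alpha$ or $\g_{\alpha/2}$. For $0\ne Y\in\g_\gamma$, the
representation theory of the $\mathfrak{sl}_2$ generated by $Y$ and $\theta Y$ gives
$[\m+\Aa,Y]=\g_\gamma$. So the $MA$-orbits in $\g_\gamma\setminus\{0\}$ are open.

(b) The set $\g_{\alpha/2}\setminus\{0\}$ is connected because $m_{\alpha/2}$ is
even. For $Y$ in this set, the same $\mathfrak{sl}_2$ gives
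$[\g_{\alpha/2},Y]=\g_\alpha$. Hence $Y+\g_\alpha=\Ad(N)Y\subset\mathcal O$. Letting
$Y$ tend to $0$ shows that $\overline{\mathcal O}$ contains $\g_\alpha$. Now use (a).

(c) The group $N$ fixes $Y$ and $A$ rescales it, so the orbit is $\R_{>0}\Ad(K)Y$.
The $K$-orbit of $\pr(Y)\ne0$ meets a closed Weyl chamber in exactly one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(5) and of the Corollary]
The character of $W_0$ is smooth, so $\WF(W_0)=\{0\}$. The shapes of the other
regions give
\[
\AC(W_1)=\R_{\ge0}\xi_1,\qquad \AC(W_1')=\R_{\ge0}\xi_2,\qquad \dim\AC(W_2)=2.
\]
By \eqref{proj}, none of the other wave front sets is $\{0\}$. For $\Spin(2n,1)$
there is only one nonzero nilpotent orbit, and the proof is finished.

For the other groups, at most two nonzero orbits meet $\g_\alpha$, and each
contributes one half-line to \eqref{proj}. So $\WF(W_2)$ contains another orbit,
which must be $\mathcal O$. Hence $\WF(W_2)=\mathcal N$, and $\Gamma(\mathcal N)$
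has dimension two. It follows that $\WF(W_1)$ and $\WF(W_1')$ differ from
$\mathcal N$, so they do not contain $\mathcal O$. If $m_\alpha>1$, the only nonzero
orbit left is the one containing $\g_\alpha\setminus\{0\}$.

For $\SU(n,1)$, the orbits left are those of $n_1$ and $-n_1$. The half-lines
$\AC(W_1)$ and $\AC(W_1')$ are different, so these orbits are different and one
belongs to each module. Finally, $\pr(n_1)=i\,\mathrm{diag}(1,0,\dots,0,-1)$ is a
positive multiple of $\xi_1^\sharp$, so $n_1$ belongs to $W_1$. For each group, every
nilpotent orbit has now appeared exactly once.
\end{proof}

\appendix
\section{Comparison with the original statements}\label{app}

We refer to the arXiv text of \cite{R1} from 2020. We have not compared it with the
journal version.

\underline{Theorem 1}: For linear groups with $m_\alpha$ odd, $2B_\sigma\in\Z$, and
the constant $B_{\max}$ of \cite{R1} represents $B_\sigma$ modulo $\Z$. The elements
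of $S_\sigma$ are then the numbers $B_{\max}+k$, $k\in\N_\sigma$, of \cite{R1}, and
one may take $T=N+\frac14$. There are three changes.
\begin{enumerate}
\item The number printed as $z_k^\sigma$ is $|\rho_M|^2-z$ in our notation. Our value
gives $z=0$ when the residue consists of the constant functions, as it must. It
agrees with the restatement in \cite[Theorem 1]{R2}. The signs in \eqref{cont}
follow from this normalization.
\item The factor $\zeta_\sigma-\lambda_k|\alpha|$ belongs in the denominator, as in
the proof in \cite{R1}. The last term of \eqref{cont} is missing there. It is
nonzero, for instance, for spinors on real hyperbolic spaces of even dimension.
\item For even $m_\alpha$, the spherical function need not be even in $\lambda$, so
we use its even part.
\end{enumerate}

\underline{Theorem 2}: The labels of $\tau$ in \cite{R1} are $N=a$ in the real case,
$(M_1,M_2,L)=(a,b,b-a)$ in the complex case, $(t_1,t_2,t_{n+1})=(a,b,a-b)$ in the
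quaternionic case, and the pair $(a+b,a-b)$ for $\F_4$. Our regions are those drawn
in the figures of \cite{R1}; some of the printed inequalities differ from them. The
weight written there as $\frac14(3,1,1,1)$ is the spin weight
$\frac12(e_2+e_3+e_4)$. The real case is unchanged. The other changes are as follows.
\begin{enumerate}
\item For $\SU(n,1)$, the modules $W_1$ and $W_1'$ are unitarizable when $k=0$. The
last entry of the weight of $\delta$ for $W_1$ is $-\frac{k+1}2$, and the element
$n_2$ of \cite{R1} should be $-n_1$.
\item For $\Sp(n,1)$ and $\F_4$, it is $W_2$ that is unitarizable, and not $W_1$.
Its minimal $K$-type is $V_{h,h}$, whatever $\tau$ is. For $\Sp(2,1)$ and $\F_4$ it
lies in the discrete series. The unitarity of $W_2$ and this list of discrete series
cases were already obtained in \cite{AH}.
\item For $\Sp(n,1)$, the module $W_1$ never lies in the discrete series. Its
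parameter is $(n+\frac k2)\alpha$ for all $k$, the value found in the table of
\cite{R1} for $k\le2n-4$. By Theorem \ref{T2}(4), this inequality only says that
$V_{k+1,0}$ is a minimal $K$-type.
\end{enumerate}

\end{document}
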